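\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mG}{\mathcal{G}}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\HR}{HR}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{A short proof of the K\"ahler package for polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of a theorem of Pagaria and Pezzoli: the Chow ring of a polymatroid with any building set satisfies Poincar\'e duality, Hard Lefschetz, and the Hodge-Riemann relations.
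Below the middle degree, Lagrange's identity writes the Hodge-Riemann form as a sum of Hodge-Riemann forms of truncations. In the middle degree a signature count suffices.
The proof uses no Gr\"obner basis and no deformation of the Lefschetz class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Adiprasito, Huh, and Katz \cite{AHK} obtained the log-concavity of the characteristic polynomial of a matroid from the \emph{K\"ahler package} for its Chow ring \cite{FY}, that is, from Poincar\'e duality, the Hard Lefschetz theorem, and the Hodge-Riemann relations.
Pagaria and Pezzoli \cite{PP} extended the package to polymatroids.

A \emph{polymatroid} $P=(E,\cd)$ abstracts the codimensions of the intersections in a subspace arrangement.
A \emph{building set} $\mG$ selects the intersections to be blown up in the wonderful model of De Concini and Procesi \cite{DCP}.
The \emph{Chow ring} $\DP(P,\mG)$ plays the role of the cohomology of that model, whether or not $P$ is realizable. It is generated by classes $\sigma_g$ of degree one, for $g\in\mG$.
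We reprove the main theorem of Pagaria and Pezzoli \cite[Theorems 4.7 and 4.21]{PP} in full (see Theorems \ref{thm:PD} and \ref{thm:main}).

\begin{theo*}
For every polymatroid $P$ and every building set $\mG$, the ring $\DP(P,\mG)$ is a Poincar\'e duality algebra of dimension $\cd(E)-\lvert\max\mG\rvert$.
Every class $\ell=-\sum_{g\in\mG}d_g\sigma_g$ with all $d_g>0$ satisfies Hard Lefschetz and the Hodge-Riemann relations.
\end{theo*}

The original proof computes a Gr\"obner basis, derives a second presentation and monomial bases, and shows that the Poincar\'e pairing is triangular.
It then follows the scheme of \cite{McMullen,AHK}. Hard Lefschetz comes from lower dimension. The Hodge-Riemann relations are proved for one class, by a perturbation argument that relies on the relations for tensor products, and they spread to the other classes by continuity.
A second proof, by Crowley, Huh, Larson, Simpson, and Wang \cite{CHLSW}, identifies $\DP(P,\mG)$ with the Chow ring of a fan. It then invokes the theorem of \cite{AHK} and the fact that the package depends only on the support of the fan \cite{ADH}.
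That proof reaches a larger cone of classes, which we do not consider.

For matroids with the maximal building set there are further proofs.
The one in \cite{BHMPW} uses a semismall decomposition, which is not available for polymatroids \cite[Section 5]{PP}.
Larson \cite{Larson} obtains Poincar\'e duality from a straightening law.
Backman \cite{Backman} starts from Poincar\'e duality and a monomial basis, degenerates the Hodge-Riemann forms to those of products of projective spaces, and concludes by continuity.

Here the class $\ell$ stays fixed.
If $\ell=\sum_i t_i$, then in any commutative ring
\begin{equation}\label{eq:Lagrange}
\ell\Bigl(u-\sum_i t_iv_i\Bigr)^2=\sum_i t_i(u-\ell v_i)^2-\ell\sum_{i<j}t_it_j(v_i-v_j)^2 .
\end{equation}
To check this, expand the first two squares and use Lagrange's identity $\sum_{i<j}t_it_j(v_i-v_j)^2=\ell\sum_i t_iv_i^2-(\sum_i t_iv_i)^2$.
For a suitable choice of the $v_i$, all the classes squared in \eqref{eq:Lagrange} are primitive. This gives the Hodge-Riemann relations below the middle degree by induction.
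The middle degree is decided by one number, the signature of the Poincar\'e pairing, which we compute while proving Poincar\'e duality.

\subsection*{Techniques}
The proofs use only submodularity and linear algebra, and no result of the papers above.

In Section \ref{sect:Chow} we regard $\mG$ itself as the ground set of a polymatroid. Truncation and contraction then change only the exponents in the relations, and two lemmas about those relations replace the Gr\"obner basis.
Section \ref{sect:Kahler} contains the proof of the K\"ahler package, and Section \ref{sect:example} illustrates it.

Several ingredients come from earlier work.
Lemma \ref{lemma:relations}, Corollary \ref{cor:ann}, and the presentation \eqref{eq:Keel} are versions of \cite[Lemmas 2.10, 4.11, and 4.18]{PP}. The second goes back to \cite{BES} for matroids, and the third to Keel's blowup formula \cite{Keel}.
In \cite{PP} that presentation is deduced from Poincar\'e duality; we verify it directly and deduce Poincar\'e duality from it.
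In degree one, our use of \eqref{eq:Lagrange} is akin to the Bochner method of Shenfeld and van Handel \cite{SvH} and to Oppenheim's descent of spectral gaps \cite{Oppenheim}.
Gao, Gui, Zeng, and Zhang \cite{GGZZ}, working with Bruhat intervals, also treat the lower degrees first and finish by comparing the signature with the Hilbert series at $-1$.
We have not compared the two treatments of the lower degrees, and we claim no priority for this scheme.

\section{The Chow ring}\label{sect:Chow}

We work over $\Q$; everything holds verbatim over $\mathbb{R}$. We omit the braces around singletons. In a poset, ``above'' and ``below'' allow equality.

A \emph{polymatroid} on a finite set is an $\N$-valued, weakly increasing, submodular function $r$ on its subsets with $r(\emptyset)=0$. Put
\[ r(g\mid S)=r(S\cup g)-r(S),\qquad \overline S=\{g : r(g\mid S)=0\}. \]
The number $r(g\mid S)$ depends only on $g$ and $\overline S$, and it weakly decreases as $\overline S$ grows.
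The sets $\overline S$ are the \emph{flats}, and the elements with $r(g)=0$ are the \emph{loops}.

\begin{definition}[\cite{PP}]\label{def:DP}
Let $P=(E,\cd)$ be a polymatroid with lattice of flats $L$.
A \emph{building set} is a subset $\mG\subseteq L\setminus\hat0$ such that, for every $p\in L$, the join map $\prod_{g\in\max\mG_{\le p}}[\hat0,g]\to[\hat0,p]$ is an isomorphism and
\begin{equation}\label{eq:building}
\cd(p)=\sum_{g\in\max\mG_{\le p}}\cd(g).
\end{equation}
Write $x_S=\prod_{s\in S}x_s$ and $\sigma_g=\sum_{f\ge g}x_f$ in $\Q[x_g : g\in\mG]$.
The \emph{Chow ring} $\DP(P,\mG)$ is the quotient of this ring by the elements $x_S\sigma_g^b$ with $S\subseteq\mG$, $g\in\mG$, and $b\ge\cd(g)-\cd(\bigvee S_{<g})$.
\end{definition}

The relations with $b=0$ include the monomials of the non-nested sets.
Of the two conditions on $\mG$ we need only \eqref{eq:building}, which we isolate as follows.

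\begin{definition}
A \emph{building poset} is a finite poset $G$ with a polymatroid $r$ on the set $G$ such that
\begin{enumerate}[label=(B\arabic*)]
\item $r(g\mid f)=0$ whenever $g\le f$;
\item $r(F)=\sum_{f\in\max F}r(f)$ for every flat $F$ of $r$.
\end{enumerate}
In $R_G=\Q[x_g : g\in G]$ put $h_g=-\sum_{f\ge g}x_f$. These elements form a basis of the linear forms. Define
\[ I(G,r)=\bigl(x_S\,h_g^{\,r(g\mid S)} : g\in G,\ S\subseteq G_{<g}\bigr),\qquad A(G,r)=R_G/I(G,r). \]
If $r$ has a loop, then $1\in I(G,r)$. If $r$ is loopless, we set
\[ \omega(G,r)=\prod_{m\in\max G}h_m^{\,r(m)-1}, \]
a polynomial of degree $n(G,r)=r(G)-\lvert\max G\rvert$.
\end{definition}

\begin{remark}\label{rem:dictionary}
Given $(P,\mG)$, put $r(S)=\cd(\bigvee S)$ for $S\subseteq\mG$.
A flat $F$ of $r$ equals $\mG_{\le p}$ for $p=\bigvee F$, so $(\mG,r)$ is a loopless building poset by \eqref{eq:building}.
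We have $h_g=-\sigma_g$, $A(\mG,r)=\DP(P,\mG)$, and $n(\mG,r)=\cd(E)-\lvert\max\mG\rvert$.
We will normalize the degree map by $\deg\omega=1$. For $\hat1\in\mG$ this is the convention $\deg(x_{\hat1}^n)=(-1)^n$ of \cite{PP}.
Hence it suffices to prove the K\"ahler package for loopless building posets.
\end{remark}

If $r(a)>0$, the \emph{truncation} of $r$ at $a$ is
\[ (\tr_a r)(S)=\min\{r(S),\,r(S\cup a)-1\}. \]
It lowers $r(S)$ by one if $a\in\overline S$, and leaves it unchanged otherwise.
For $k\le r(a)$ the $k$-th iterate is $\min\{r(S),r(S\cup a)-k\}$. In particular, for $k=r(a)$ it is the \emph{contraction} $(r/a)(S)=r(S\cup a)-r(a)$.
For a subspace arrangement, truncation is the intersection with a general hyperplane through the subspace $a$.

\begin{lemma}\label{lemma:operations}
Let $(G,r)$ be a building poset and let $r(a)>0$.
\begin{enumerate}
\item If $F$ is a flat containing $a$, then exactly one $f\in\max F$ has $r(a\mid f)=0$, and this $f$ is above $a$.
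\item If $H\subseteq G$ is upward closed, then the restriction $(H,r)$ is a building poset.
\item The pair $(G,\tr_a r)$ is a building poset.
\end{enumerate}
\end{lemma}
\begin{proof}
By (B1), $r(S)=r(\max S)$ for every $S$. So (B2) and subadditivity give $r(T)=\sum_{f\in T}r(f)$ for every flat $F$ and every $T\subseteq\max F$.

(1) Some $f\in\max F$ is above $a$, and then $r(a\mid f)=0$. A second element $f'\in\max F$ with $r(a\mid f')=0$ would give $r(\{f,f'\})\le r(f)+r(f')-r(a)$ by submodularity, a contradiction.

(2) The flats of the restriction are the sets $F\cap H$ with $F$ a flat of $r$, and $\max(F\cap H)\subseteq\max F$.

(3) The function $r'=\tr_a r$ is weakly increasing and vanishes on $\emptyset$.
The submodular inequality for $S,T$ could be lost only if $a$ lies in $\overline S$ and $\overline T$ but not in $\overline{S\cap T}$. In that case it is strict for $r$, because $r(S)+r(T)\ge r(S\cup T)+r((S\cap T)\cup a)$, so it holds for $r'$.
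Since $r'(g\mid S)\le r(g\mid S)$, axiom (B1) persists and every flat $F$ of $r'$ is a flat of $r$.
If $a\in F$, both sides of (B2) drop by one, by (1). Otherwise neither changes.
\end{proof}

The defining relations remain valid without the requirement that $S$ lie below $g$.

\begin{lemma}\label{lemma:relations}
Let $(G,r)$ be a building poset, $g\in G$, and $S\subseteq G$. If no element of $S$ is above $g$, then $x_Sh_g^{\,r(g\mid S)}\in I(G,r)$.
\end{lemma}
\begin{proof}
Put $c=r(g\mid S)$ and $F=\overline{S\cup g}$. Choose $f\in\max F$ above $g$, so that $f\notin S$, and let $T=S_{<f}$.
Each element of $S\setminus T$ is below a maximal element of $F$ other than $f$. Hence (B1) and (B2) give
\[ r(S)\le r(T)+r(F)-r(f),\qquad\text{that is,}\qquad r(f\mid T)\le c. \]
Thus $x_Sh_f^c\in I(G,r)$. This proves the lemma whenever $c=0$.

In general, $h_f-h_g$ is the sum of the $x_k$ with $k\ge g$ and $k\not\ge f$.
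For such $k$ we have $r(f\mid S\cup k)=0$, and no element of $S\cup k$ is above $f$. So $x_Sx_k\in I(G,r)$ by the case already proved.
Therefore $x_Sh_g^c\equiv x_Sh_f^c\equiv0$.
\end{proof}

The next lemma realizes truncation as multiplication by a linear form. We will apply it with $H=G$ and with $H=G\setminus a$.

\begin{lemma}\label{lemma:truncation}
Let $(G,r)$ be a building poset, $r(a)>0$, and $r'=\tr_a r$. Let $H\subseteq G$ be upward closed with $\max G\subseteq H$, and put $y=-\sum_{f\in H,\,f\ge a}x_f$.
\begin{enumerate}
\item We have $y\,I(H,r')\subseteq I(H,r)\subseteq I(H,r')$.
\item If $(H,r')$ is loopless, then $y\,\omega(H,r')\equiv\omega(H,r)$ modulo $I(H,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We compute in $A(H,r)$.

(1) The second inclusion holds because $r'(g\mid S)\le r(g\mid S)$.
For the first, let $x_Sh_g^c$ be a generator of $I(H,r')$ with $c\ne r(g\mid S)$. Then
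\[ c=r(g\mid S)-1\qquad\text{and}\qquad r(a\mid g)=0<r(a\mid S). \]
Since $h_g$ kills $x_Sh_g^c$, it suffices to show that every variable $x_f$ occurring in $y-h_g$ does too. There are two cases.
\begin{itemize}
\item Suppose $f\ge a$ and $f\not\ge g$. Then
\[ r(g\mid S\cup f)\le r(g\mid S\cup a)=r(g\mid S)-r(a\mid S)\le c, \]
so $x_fx_Sh_g^c=0$ by Lemma \ref{lemma:relations} for $(H,r)$.
\item Suppose $f\ge g$ and $f\not\ge a$. The flat $\overline f$ of $(G,r)$ contains $a$. Choose $k\in\max\overline f$ above $f$. Then $r(a\mid k)=0$, so $k\ge a$ by Lemma \ref{lemma:operations}(1). Thus $k>f$, $k\in H$, and $r(k\mid f)=0$, which makes $x_f$ a generator of $I(H,r)$.
\end{itemize}

(2) By Lemma \ref{lemma:operations}(1), a unique $m\in\max G$ is above $a$, and $\omega(H,r)=h_m\,\omega(H,r')$.
The difference $h_m-y$ is the sum of the $x_f$ with $f\in H$ and $a\le f<m$.
Each such $f$ has $r(f)=r'(f)+1\ge2$. So $x_f$ kills $h_m^{r(m)-2}$, which divides $\omega(H,r')$.
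\end{proof}

\section{K\"ahler package}\label{sect:Kahler}

\begin{definition}
Let $A=A^0\oplus\dots\oplus A^n$ be a finite-dimensional graded commutative algebra with $A^0=\Q$. Let $\deg\colon A^n\to\Q$ be a linear map, extended by zero to $A$.
We call $A$ a \emph{Poincar\'e duality algebra of dimension $n$} if the form $(u,v)\mapsto\deg(uv)$ on $A$ is non-degenerate.
For such an algebra, $\ell\in A^1$, and $2k\le n$, put
\[ Q(u)=(-1)^k\deg(\ell^{n-2k}u^2)\quad(u\in A^k),\qquad P^k=\{u\in A^k : \ell^{n-2k+1}u=0\}. \]
The elements of $P^k$ are called \emph{primitive}. We consider two conditions in degree $k$:
\begin{itemize}
\item $\HL(\ell)$: the map $\ell^{n-2k}\colon A^k\to A^{n-k}$ is an isomorphism;
\item $\HR(\ell)$: the form $Q$ is positive definite on $P^k$.
\end{itemize}
If no degree is specified, the condition is meant for all $k\le n/2$.
\end{definition}

In each degree $\HR(\ell)$ implies $\HL(\ell)$. Indeed $\dim A^k=\dim A^{n-k}$, and a class $u$ killed by $\ell^{n-2k}$ is primitive with $Q(u)=0$.

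We write $\sign$ for the signature of a symmetric form, and $\sign(A)$ for that of $\deg(uv)$ on $A$. Only the middle degree contributes to $\sign(A)$, since $A^k\oplus A^{n-k}$ is hyperbolic for $2k<n$.
For a graded vector space $V$ we put $\chi(V)=\sum_k(-1)^k\dim V^k$.

\subsection{Poincar\'e duality}
We remove the elements of $G$ one at a time, starting from the bottom. In the realizable case each step undoes one blowup.

\begin{theorem}\label{thm:PD}
Let $(G,r)$ be a loopless building poset. Then $A=A(G,r)$ is a Poincar\'e duality algebra of dimension $n=n(G,r)$ for a degree map with $\deg\omega(G,r)=1$. Moreover, $\sign(A)=\chi(A)$.
\end{theorem}
\begin{proof}
If $G$ is an antichain, then $A=\bigotimes_g\Q[h_g]/(h_g^{r(g)})$. The monomials $u$ dividing $\omega$ form a basis, with dual basis $\omega/u$.
Both $\sign(A)$ and $\chi(A)$ equal $1$ if all the $r(g)$ are odd, and $0$ otherwise.

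In the remaining case we use induction on $\lvert G\rvert$. Choose $a\in G$ minimal but not maximal, and put
\[ H=G\setminus a,\qquad d=r(a),\qquad C=A(H,r),\qquad B=A(H,r/a). \]
Write $h_a=z+y$, where $z=-x_a$ and $y$ is as in Lemma \ref{lemma:truncation}.
Applying that lemma $d$ times, we find that $B=C/J$ for an ideal $J$ with $y^dJ=0$. We claim that
\begin{equation}\label{eq:Keel}
A=C[z]/\bigl(zJ,\ (z+y)^d\bigr).
\end{equation}
Consider a generator $x_Sh_g^{r(g\mid S)}$ of $I(G,r)$. If $g=a$, it is $(z+y)^d$. If $a\notin S\cup g$, it is a generator of $I(H,r)$, and all generators of $I(H,r)$ arise in this way. If $a\in S$, it is $x_a$ times a generator of $I(H,r/a)$.
Conversely, $x_aI(H,r/a)\subseteq I(G,r)$ by Lemma \ref{lemma:relations}, since $(r/a)(g\mid S)=r(g\mid S\cup a)$. This proves \eqref{eq:Keel}.

In $C[z]/(zJ)=C\oplus zB\oplus z^2B\oplus\cdots$, the monic polynomial $(z+y)^d$ is killed by $J$. Its multiples are therefore its products with elements of $B[z]$. Comparing leading terms, we see that they form a complement to the terms of degree less than $d$ in $z$. So, as $C$-modules,
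\begin{equation}\label{eq:decomposition}
A=C\oplus N,\qquad N=zB\oplus\dots\oplus z^{d-1}B,
\end{equation}
where each $z^iB$ is a shifted copy of $B$.

By induction the theorem holds for $C$, which has the same $n$ and $\omega$ as $A$. If $B=0$ we are done.
Otherwise $(H,r/a)$ is loopless and the theorem holds for $B$ too. Iterating Lemma \ref{lemma:truncation} gives $y^d\omega(H,r/a)=\omega(H,r)$ in $C$. Hence $B$ has dimension $n-d$, and $\deg_B(b)=\deg_C(y^db)$.

The module $N$ vanishes in degrees $\ge n$. So we may take $\deg=\deg_C$, and then $C$ is orthogonal to $N$.
For $b,b'\in B$ and $i,j\ge1$, the relation $(z+y)^d=0$ gives
\[ \deg(z^ib\cdot z^jb')=\begin{cases}0&\text{if } i+j<d,\\ -\deg_B(bb')&\text{if } i+j=d.\end{cases} \]
The form on $N$ is thus block anti-triangular with non-degenerate anti-diagonal blocks. This proves Poincar\'e duality.

The subspace $W=\bigoplus_{0<i<d/2}z^iB$ is isotropic, and its orthogonal in $N$ is $W^\perp=\bigoplus_{0<i\le d/2}z^iB$.
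So $\sign(N)=\sign(W^\perp/W)$ is $0$ for odd $d$ and $-\sign(B)$ for even $d$.
In both cases it equals $\chi(B)\sum_{i=1}^{d-1}(-1)^i=\chi(N)$. Adding $\sign(C)=\chi(C)$ gives $\sign(A)=\chi(A)$.
\end{proof}

For a homogeneous element $t\neq0$ of a Poincar\'e duality algebra $A$, we equip $A/\Ann(t)$ with the degree map $u\mapsto\deg(tu)$. This makes it a Poincar\'e duality algebra.

\begin{corollary}\label{cor:ann}
Let $(G,r)$ be a loopless building poset, $A=A(G,r)$, and $a\in G$. If $h_a\ne0$ in $A$, then $\tr_a r$ is loopless and $A/\Ann(h_a)=A(G,\tr_a r)$, with the same degree map.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lemma:truncation} with $H=G$, so that $y=h_a$. A loop of $\tr_a r$ would give $1\in I(G,\tr_a r)$, hence $h_a=0$.
The map $u\mapsto\deg(h_au)$ is well defined on $A(G,\tr_a r)$ and sends $\omega(G,\tr_a r)$ to $1$, so it is the degree map of that ring.
By Poincar\'e duality in both rings, $h_au=0$ in $A$ if and only if $u=0$ in $A(G,\tr_a r)$.
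\end{proof}

\subsection{A sum of squares}
The following criterion involves no combinatorics.

\begin{theorem}\label{thm:criterion}
Let $A=\Q[t_1,\dots,t_s]/I$ be a Poincar\'e duality algebra of dimension $n$, with variables of degree one, and let $\ell=t_1+\dots+t_s$. Assume that:
\begin{enumerate}[label=(\alph*)]
\item the algebras $A_i=A/\Ann(t_i)$ and $A_{ij}=A/\Ann(t_it_j)$, for $i\ne j$, satisfy $\HR(\ell)$ whenever they are nonzero;
\item in each degree greater than $n/2+1$, the ideal $I$ is spanned by polynomials each of which is divisible by some variable;
\item $\sign(A)=\chi(A)$.
\end{enumerate}
Then $A$ satisfies $\HR(\ell)$ and $\HL(\ell)$.
\end{theorem}
\begin{proof}
We prove $\HR(\ell)$ in degree $k\le n/2$ by induction on $k$, with the convention $A^{-1}=0$. Hard Lefschetz in the degrees less than $k$ gives
\begin{equation}\label{eq:Lefschetz}
A^j=P^j\oplus\ell A^{j-1},\qquad \dim P^j=\dim A^j-\dim A^{j-1}\qquad(j\le k).
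\end{equation}

\emph{Case $2k<n$.} Put $e=n-2k\ge1$ and let $u\in A^k$.
By Hard Lefschetz for $A_i$, the map $\ell^{e+1}\colon A_i^{k-1}\to A_i^{n-k}$ is bijective. So there is $v_i\in A^{k-1}$, unique modulo $\Ann(t_i)$, with
\begin{equation}\label{eq:vi}
\ell^e\,t_i(u-\ell v_i)=0 .
\end{equation}
This says that $u-\ell v_i$ is primitive in $A_i^k$.
It implies $\ell^{e+1}t_it_j(v_i-v_j)=0$, so $v_i-v_j$ is primitive in $A_{ij}^{k-1}$.
Summing \eqref{eq:vi} over $i$ shows that
\[ \pi(u)=u-\sum_i t_iv_i \]
is primitive in $A^k$. We have thus defined a linear map $\pi\colon A^k\to P^k$.

Multiply \eqref{eq:Lagrange} by $(-1)^k\ell^{e-1}$ and apply $\deg$. Writing $Q_i$ and $Q_{ij}$ for the forms of $A_i$ and $A_{ij}$, we obtain
\begin{equation}\label{eq:squares}
Q(\pi(u))=\sum_i Q_i(u-\ell v_i)+\sum_{i<j}Q_{ij}(v_i-v_j).
\end{equation}
By (a), every term on the right is non-negative.

Suppose that $Q(\pi(u))=0$. Then (a) gives
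\[ t_iu=\ell t_iv_i\qquad\text{and}\qquad t_it_jv_i=t_it_jv_j\qquad\text{for all } i,j. \]
We glue the $v_i$ into a single class.
For a monomial $M$ of degree $n-k+1$, put $w(M)=\deg(Mv_i)$, where $t_i$ is any variable dividing $M$. The second equation shows that the choice of $i$ does not matter.
Extend $w$ linearly to the polynomials of degree $n-k+1$. Then $w(p)=\deg(pv_i)$ whenever $t_i$ divides $p$.
As $n-k+1>n/2+1$, assumption (b) shows that $w$ vanishes on $I$.
By Poincar\'e duality there is $v\in A^{k-1}$ with $w(p)=\deg(pv)$ for all $p$, and hence $t_iv_i=t_iv$ for all $i$.
Now $u-\ell v$ has degree $k<n$ and is killed by every variable, so it is zero. Therefore $u=\ell v$ and $\pi(u)=u-\sum_i t_iv=0$.

This shows that $Q$ is positive definite on the image of $\pi$, and that $\ker\pi\subseteq\ell A^{k-1}$.
By \eqref{eq:Lefschetz}, $\pi$ restricts to an injective endomorphism of $P^k$. So its image is all of $P^k$.

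\emph{Case $2k=n$.} By \eqref{eq:Lefschetz}, $A^k=\bigoplus_{j\le k}\ell^{k-j}P^j$, and the summands are orthogonal by the definition of $P^j$. The inductive hypothesis gives
\[ \sign(A)=\sum_{j<k}(-1)^j\dim P^j+(-1)^k\sign(Q|_{P^k}). \]
On the other hand, \eqref{eq:Lefschetz} and $\dim A^j=\dim A^{n-j}$ give $\chi(A)=\sum_{j\le k}(-1)^j\dim P^j$.
By (c), $\sign(Q|_{P^k})=\dim P^k$, so $Q$ is positive definite on $P^k$.
\end{proof}

\begin{remark}
Assumption (b) cannot be dropped. The algebra $\Q[t_1,t_2]/(t_1t_2,\,t_1^3-t_2^3)$ with $\deg(t_1^3)=1$ satisfies (a) and (c), but the primitive class $t_1-t_2$ has $Q=-2$.
\end{remark}

\subsection{Hard Lefschetz and Hodge-Riemann}
It remains to verify assumption (b).

\begin{lemma}\label{lemma:degrees}
Let $(G,r)$ be a building poset with $r(g)\ge2$ for all $g$, and let $n=n(G,r)$. In each degree greater than $n/2+1$, the ideal $I=I(G,r)$ is spanned by polynomials each of which is divisible by some $h_g$.
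\end{lemma}
\begin{proof}
The $h_g$ span the linear forms, so multiples of elements of $I$ of lower degree are combinations of such polynomials. The generators $x_Sh_g^c$ with $c>0$ are divisible by $h_g$.
This leaves the generators $x_S$, with $S\subseteq G_{<g}$ and $r(S)=r(g)$, such that $x_T\notin I$ for all $T\subsetneq S$. We show that they have degree at most $n/2+1$.

Every $T\subsetneq S$ has $r(T)<r(g)$, so $S$ is an antichain by (B1).
Let $T$ be obtained from $S$ by removing one element. Since $x_T\notin I$, Lemma \ref{lemma:relations} shows that every element of $\overline T$ is below an element of $T$. Thus $T=\max\overline T$, and (B2) gives
\[ 2(\lvert S\rvert-1)\le\sum_{f\in T}r(f)=r(T)\le r(g)-1\le n.\qedhere \]
\end{proof}

\begin{theorem}\label{thm:main}
Let $(G,r)$ be a loopless building poset and let $\ell=\sum_{g\in G}d_gh_g$ with all $d_g>0$. Then $A(G,r)$ satisfies $\HL(\ell)$ and $\HR(\ell)$.
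\end{theorem}
\begin{proof}
We use induction on $n(G,r)$.

First we discard the elements of rank one. If there is such an element, there is one, say $a$, that is minimal in $G$. Then $h_a=0$ and $A(G,r)=A(G\setminus a,r)$, with the same $\omega$.
If $a$ is not maximal, this is \eqref{eq:decomposition} with $d=1$. If $a$ is maximal, it holds because $x_a$ occurs only in the relation $x_a=0$.
So we may assume that $r(g)\ge2$ for all $g$.

Apply Theorem \ref{thm:criterion} to the variables $t_g=d_gh_g$. Poincar\'e duality and (c) hold by Theorem \ref{thm:PD}, and (b) holds by Lemma \ref{lemma:degrees}.
By Corollary \ref{cor:ann}, used once or twice, each nonzero algebra in (a) is $A(G,r')$ for a loopless building poset of smaller dimension, up to a positive factor in the degree map. So (a) holds by induction. In dimension zero all these algebras vanish, and (a) is vacuous.
\end{proof}

By Remark \ref{rem:dictionary}, Theorems \ref{thm:PD} and \ref{thm:main} prove the theorem stated in the introduction.

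\section{Two examples}\label{sect:example}

\subsection*{The signature}
Take the polymatroid of \cite[Section 7]{PP}. Its ground set is $\{a,b,c\}$, with $\cd(a)=\cd(b)=2$, $\cd(ab)=\cd(c)=4$, and $\cd=5$ on the other nonempty sets. Let $\mG=\{a,b,c,\hat1\}$.
Removing $c$, $a$, $b$ in this order, as in Theorem \ref{thm:PD}, produces the following data.
\[
\begin{array}{c|c|c|c}
\text{element} & d & \text{Hilbert series of } B & \sign(N)\\ \hline
c & 4 & 1 & -1\\
a & 2 & 1+2q+q^2 & 0\\
b & 2 & 1+q+q^2 & -1
\end{array}
\]
The ring that remains is $\Q[h_{\hat1}]/(h_{\hat1}^5)$, of signature $1$.
So the graded pieces of $\DP(P,\mG)$ have dimensions $1,4,5,4,1$, and the signature is $-1$.
The primitive spaces have dimensions $1,3,1$. Once the degrees $0$ and $1$ are settled, the equation $-1=1-3+\sign(Q|_{P^2})$ forces $Q$ to be positive on $P^2$.

\subsection*{The sum of squares}
Let $G=\{a<m\}$ with $r(a)=3$ and $r(m)=4$. This describes the blowup of $\mathbb{P}^3$ at a point.
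With $h_m=y$ and $h_a=y+z$, we have $yz=0$, $\deg(y^3)=1$, and $\deg(z^3)=-1$.
Take $\ell=h_a+h_m$ and $u=y$. Equation \eqref{eq:vi} gives $v_a=2/3$ and $v_m=1/2$. So $\pi(u)=-(y+4z)/6$, which spans $P^1$. Equation \eqref{eq:squares} reads
\[ Q(\pi(u))=Q_a\Bigl(-\frac{y+2z}{3}\Bigr)+Q_m\Bigl(-\frac z2\Bigr)+Q_{am}\Bigl(\frac16\Bigr)=\frac13+0+\frac1{18}=\frac7{18}. \]

\end{document}
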